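\documentclass{amsart}
\usepackage{amsfonts, amssymb, amsmath, amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\begin{document}
\title[Heat-flow monotonicity of Strichartz norms]{A short proof of the heat-flow monotonicity of Strichartz norms}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35Q41, 35K05}
\keywords{Heat-flow, Strichartz estimates, Minkowski's inequality}

\begin{abstract}
Bennett, Bez, Carbery and Hundertmark showed that three Strichartz norms for the free Schr\"odinger equation are nondecreasing under a quadratic heat-flow. We prove this in all three cases at once, using only Plancherel's theorem and Minkowski's inequality.
\end{abstract}

\maketitle

\section{Introduction}

We normalise the Fourier transform on $\R^d$ by
\[
\widehat f(\xi)=(2\pi)^{-d/2}\int_{\R^d}e^{-ix\cdot\xi}f(x)\,dx,
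\]
so that the solution of $i\partial_su=-\Delta u$ with Schwartz initial datum $f$ is
\begin{equation}\label{e:solution}
e^{is\Delta}f(x)=(2\pi)^{-d/2}\int_{\R^d}e^{i(x\cdot\xi-s|\xi|^2)}\widehat f(\xi)\,d\xi.
\end{equation}
A triple $(d,p,q)$ is called Schr\"odinger admissible when
\begin{equation}\label{e:admissible}
p,q\geq2,\qquad (d,p,q)\neq(2,2,\infty),\qquad \frac2p+\frac dq=\frac d2.
\end{equation}
These are the triples for which the Strichartz estimate
\begin{equation}\label{e:Strichartz}
\|e^{is\Delta}f\|_{L^p_sL^q_x(\R\times\R^d)}\leq C_{p,q}\|f\|_{L^2(\R^d)}
\end{equation}
holds; see \cite{Strichartz} and \cite{KT}. Foschi \cite{Foschi} and Hundertmark and Zharnitsky \cite{HZ} showed that gaussians are maximisers for $(1,6,6)$ and $(2,4,4)$. The case $(1,8,4)$ is due to Carneiro \cite{Carneiro} and to Bennett, Bez, Carbery and Hundertmark \cite{BBCH}. The purpose of this note is to simplify the proof of the main theorem of \cite{BBCH}, which reads as follows.

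\begin{theorem}[\cite{BBCH}]\label{t:main}
Let $(d,p,q)$ be Schr\"odinger admissible with $q$ an even integer dividing $p$, that is, one of $(1,6,6)$, $(1,8,4)$ and $(2,4,4)$. Then for every $f\in L^2(\R^d)$,
\[
Q_{p,q}(t):=\|e^{is\Delta}(e^{t\Delta}|f|^2)^{1/2}\|_{L^p_sL^q_x(\R\times\R^d)}
\]
is a nondecreasing function of $t>0$.
\end{theorem}

Here $e^{t\Delta}$ denotes convolution with $H_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t}$. In any dimension we abbreviate the flow to
\[
\Phi_tf:=(H_t*|f|^2)^{1/2}.
\]
Since $\Phi_{t+h}f=\Phi_h(\Phi_tf)$, Theorem \ref{t:main} follows from the single inequality
\begin{equation}\label{e:onestep}
\|e^{is\Delta}f\|_{L^p_sL^q_x}\leq\|e^{is\Delta}\Phi_tf\|_{L^p_sL^q_x}\qquad(f\in L^2(\R^d),\ t>0),
\end{equation}
which we shall prove for all complex-valued $f$.

The proof in \cite{BBCH} quotes two formulae from \cite{HZ}, which express the $(1,6,6)$ and $(2,4,4)$ norms through a form $\langle F,PF\rangle$, with $F$ a tensor power of $f$ and $P$ a projection. Those formulae are obtained by multiplying out the norm and identifying an operator whose kernel is a product of delta distributions. The form is then expanded as an average of bilinear integrals over a group of isometries, and a heat-flow version of the Cauchy--Schwarz inequality is proved and applied to each of these. A further tensor product argument gives $(1,8,4)$. Bennett and Bez \cite{BB} later recast the $(2,4,4)$ argument in terms of supersolutions of the heat equation, again taking the formula of \cite{HZ} as given. Recently the theorem has been used by Gon\c{c}alves, Negro and Oliveira e Silva \cite{GNO} to obtain effective stability in \eqref{e:Strichartz}.

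We keep the tensor power and the rotational symmetry found in \cite{HZ}, but we never expand the norm as a bilinear form. Two observations make this possible. The first is that $\Phi_tF(X)$ is a \emph{norm} of $F$, so the monotonicity comes from the triangle inequality. The second is that \eqref{e:admissible} says exactly that a certain diagonal subspace has codimension two, so a single application of polar coordinates in a plane covers all three triples. The resulting proof needs no delta distributions, no Cauchy--Schwarz lemma and no differentiation in $t$, and it quotes nothing from \cite{BBCH} or \cite{HZ}. Even \eqref{e:Strichartz} is obtained along the way for these triples, with its sharp constant.

Section 2 contains the proof, and Section 3 two short complements.

\section{Proof of Theorem \ref{t:main}}

We show that the Strichartz norm is determined by the $L^2$ norm of a circular average, and that the flow cannot decrease the latter. About the flow we need only that
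\begin{equation}\label{e:flow}
\|\Phi_tF\|_2=\|F\|_2,\qquad \Phi_t(F\circ R)=(\Phi_tF)\circ R,\qquad \Phi_t(f^{\otimes m})=(\Phi_tf)^{\otimes m},
\end{equation}
where $R$ is any rotation. These hold because $H_t$ has integral one, is radial, and is a product of one-dimensional heat kernels.

Set $m=p/2$, $k=p/q$ and $n=md$. Let $D:(\R^d)^k\to(\R^d)^m=\R^n$ be the map which repeats each of the entries $x_1,\dots,x_k$ exactly $q/2$ times, and let $W$ be its range. Thus $W$ consists of the vectors $(x,x,x)$ for $(1,6,6)$, the vectors $(x,x,y,y)$ for $(1,8,4)$, and the vectors $(x,y,x,y)$ for $(2,4,4)$, where $x,y\in\R$. By \eqref{e:admissible},
\[
\dim W^\perp=md-kd=p\Big(\frac d2-\frac dq\Big)=2.
\]
Let $R_\theta$ fix $W$ pointwise and rotate the plane $W^\perp$ through the angle $\theta$, and define
\[
AF:=\frac1{2\pi}\int_0^{2\pi}F\circ R_\theta\,d\theta.
\]
Clearly $\|AF\|_2\leq\|F\|_2$.

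\begin{lemma}\label{l:Minkowski}
If $F\in L^2(\R^n)$ and $t>0$ then $\|AF\|_2\leq\|A\Phi_tF\|_2$.
\end{lemma}

\begin{proof}
For fixed $X\in\R^n$, the number $\Phi_tF(X)$ is the norm of $F$ in the space $L^2(H_t(X-Y)\,dY)$. By Minkowski's inequality in this space and \eqref{e:flow},
\begin{equation}\label{e:pointwise}
\Phi_t(AF)(X)\leq\frac1{2\pi}\int_0^{2\pi}\Phi_t(F\circ R_\theta)(X)\,d\theta=A(\Phi_tF)(X).
\end{equation}
Hence $\|AF\|_2=\|\Phi_tAF\|_2\leq\|A\Phi_tF\|_2$.
\end{proof}

Lemma \ref{l:Minkowski} takes the place of the Cauchy--Schwarz lemma of \cite{BBCH}, whose proof is traced there to Ball \cite{Ball} and to \cite{BCCT}. Both are data-processing inequalities of Hellinger type. One may also view \eqref{e:pointwise} as an integrated form of the principle that increasing concave functions preserve supersolutions of the heat equation, for which see \cite{BB}.

The second lemma is the identity of Hundertmark and Zharnitsky \cite{HZ}, written as a square and in a form that includes $(1,8,4)$. The formulation as a trace on $W$ also appears in \cite{GZ} and \cite{Suzuki}. Our use of Plancherel's theorem is close to that of Foschi \cite{Foschi}, and the substitution $r=|\eta|^2$ is familiar from smoothing estimates \cite{KPV}.

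\begin{lemma}\label{l:Plancherel}
Let $c=\frac12(2/q)^{kd/2}$. For every $f\in L^2(\R^d)$,
\begin{equation}\label{e:identity}
\|e^{is\Delta}f\|_{L^p_sL^q_x}^p=c\,\|A(f^{\otimes m})\|_2^2.
\end{equation}
\end{lemma}

\begin{proof}
Suppose first that $f$ is Schwartz. Put $F=f^{\otimes m}$, so that $e^{is\Delta}F=(e^{is\Delta}f)^{\otimes m}$. Since $p=kq$ and $D$ multiplies lengths by $(q/2)^{1/2}$,
\begin{equation}\label{e:trace}
\|e^{is\Delta}f\|_{L^q_x}^p=\int_{(\R^d)^k}|e^{is\Delta}F(Dx)|^2\,dx=2c\int_W|e^{is\Delta}F(w)|^2\,dw.
\end{equation}
Write frequencies as $(\omega,\eta)\in W\times W^\perp$, and let $a(\omega,r)$ be the value of $A\widehat F(\omega,\cdot)$ on the circle $|\eta|^2=r$. By \eqref{e:solution}, the Fourier transform on $W$ of $w\mapsto e^{is\Delta}F(w)$ is $e^{-is|\omega|^2}$ times
\[
\frac1{2\pi}\int_{W^\perp}e^{-is|\eta|^2}\widehat F(\omega,\eta)\,d\eta=\frac12\int_0^\infty e^{-isr}a(\omega,r)\,dr,
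\]
because $d\eta=\frac12\,dr\,d\theta$ in the plane $W^\perp$. Plancherel's theorem, first in $w$ and then in $s$, now gives
\[
\int_\R\int_W|e^{is\Delta}F(w)|^2\,dw\,ds=\frac\pi2\int_W\int_0^\infty|a(\omega,r)|^2\,dr\,d\omega=\frac12\|A\widehat F\|_2^2.
\]
The Fourier transform commutes with rotations, so $\|A\widehat F\|_2=\|AF\|_2$. Together with \eqref{e:trace} this proves \eqref{e:identity} for Schwartz $f$.

In particular \eqref{e:Strichartz} holds with constant $c^{1/p}$. Both sides of \eqref{e:identity} are therefore continuous on $L^2(\R^d)$, and the general case follows by density.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
By the two lemmas and the last identity in \eqref{e:flow},
\[
\|e^{is\Delta}f\|_{L^p_sL^q_x}^p=c\,\|A(f^{\otimes m})\|_2^2\leq c\,\big\|A\big((\Phi_tf)^{\otimes m}\big)\big\|_2^2=\|e^{is\Delta}\Phi_tf\|_{L^p_sL^q_x}^p.
\]
This is \eqref{e:onestep}. Applying it with $\Phi_tf$ in place of $f$ and $h>0$ in place of $t$ gives $Q_{p,q}(t)\leq Q_{p,q}(t+h)$.
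\end{proof}

If $f$ is a centred isotropic gaussian then $f^{\otimes m}$ is radial and hence fixed by $A$. So the constant $c^{1/p}$ is sharp, and we recover the values $C_{6,6}=12^{-1/12}$, $C_{8,4}=2^{-1/4}$ and $C_{4,4}=2^{-1/2}$.

\section{Further results}

Throughout this section $(d,p,q)$ is one of the triples in Theorem \ref{t:main}.

\subsection{Mehler-flow}
Let $L=\Delta-\langle x,\nabla\rangle$. The semigroup $e^{tL}$ has kernel
\[
\big(2\pi(1-e^{-2t})\big)^{-d/2}\exp\Big(-\frac{|y-e^{-t}x|^2}{2(1-e^{-2t})}\Big).
\]
The next result is proved in \cite{BBCH} for bounded compactly supported $f$, by means of a second monotonicity lemma. A standard change of variables, used for another purpose in \cite{BB}, makes that lemma unnecessary.

\begin{theorem}
If $g:=e^{-|\cdot|^2/4}f$ belongs to $L^2(\R^d)$, then
\[
\|e^{is\Delta}(e^{-|\cdot|^2/2}e^{tL}|f|^2)^{1/2}\|_{L^p_sL^q_x}
\]
is a nondecreasing function of $t>0$.
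\end{theorem}

\begin{proof}
Put $\tau=(e^{2t}-1)/2$. Then
\[
\frac{|x|^2}2+\frac{|y-e^{-t}x|^2}{2(1-e^{-2t})}=\frac{|y|^2}2+\frac{|e^tx-y|^2}{4\tau},
\]
and consequently
\[
\big(e^{-|x|^2/2}e^{tL}|f|^2(x)\big)^{1/2}=e^{dt/2}(\Phi_\tau g)(e^tx).
\]
By \eqref{e:admissible}, dilations which preserve the $L^2$ norm also preserve the Strichartz norm. The quantity in question therefore equals $\|e^{is\Delta}\Phi_\tau g\|_{L^p_sL^q_x}$, and Theorem \ref{t:main} applies.
\end{proof}

\subsection{Strict monotonicity}
Since \eqref{e:pointwise} is the only inequality behind \eqref{e:onestep}, the cases of equality are easy to find. They are also used in \cite{GNO}. Here, and only here, we rely on the known fact \cite{Foschi,HZ,Carneiro} that the nonzero maximisers of \eqref{e:Strichartz} for our triples are the functions $\exp(\alpha|x|^2+\beta\cdot x+\gamma)$ with $\alpha,\gamma\in\mathbb C$, $\beta\in\mathbb C^d$ and $\operatorname{Re}\alpha<0$. We call such a function a gaussian.

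\begin{theorem}
Let $f\in L^2(\R^d)$ be nonzero. If $|f|$ is a gaussian then $Q_{p,q}$ is constant. Otherwise $Q_{p,q}$ is strictly increasing.
\end{theorem}

\begin{proof}
If $|f|$ is a gaussian then every $\Phi_tf$ is a gaussian of the same $L^2$ norm, so $Q_{p,q}$ is constant.

Now suppose that $Q_{p,q}(t)=Q_{p,q}(t+h)$ for some $t,h>0$, and put $g=\Phi_tf$ and $G=g^{\otimes m}$. Then $\Phi_h(AG)(X)=A(\Phi_hG)(X)$ for almost every $X$. Fix one such $X$. Equality in Minkowski's inequality in the Hilbert space $L^2(H_h(X-Y)\,dY)$ forces $G\circ R_\theta$ to be a multiple of $AG$ for almost every $\theta$. Hence $G$ is invariant under all the $R_\theta$, and $AG=G$. By \eqref{e:identity}, $g$ is a maximiser, and so it is a positive gaussian.

Taking Fourier transforms in $H_t*|f|^2=g^2$, we see that the Fourier transform of $|f|^2$ has the form $Ce^{-ix_0\cdot\xi-b|\xi|^2}$ with $C>0$, $x_0\in\R^d$ and $b\in\R$. The Riemann--Lebesgue lemma gives $b>0$, so $|f|$ is a gaussian.
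\end{proof}

\begin{thebibliography}{99}

\bibitem{Ball} K. Ball, \emph{Volumes of sections of cubes and related problems}, Geometric Aspects of Functional Analysis (1987--88), Lecture Notes in Math. \textbf{1376}, Springer, 1989, 251--260.

\bibitem{BB} J. Bennett and N. Bez, \emph{Generating monotone quantities for the heat equation}, J. Reine Angew. Math. \textbf{756} (2019), 37--63; arXiv:1509.01949.

\bibitem{BBCH} J. Bennett, N. Bez, A. Carbery and D. Hundertmark, \emph{Heat-flow monotonicity of Strichartz norms}, Anal. PDE \textbf{2} (2009), 147--158; arXiv:0809.4783.

\bibitem{BCCT} J. Bennett, A. Carbery, M. Christ and T. Tao, \emph{The Brascamp--Lieb inequalities: finiteness, structure and extremals}, Geom. Funct. Anal. \textbf{17} (2008), 1343--1415.

\bibitem{Carneiro} E. Carneiro, \emph{A sharp inequality for the Strichartz norm}, Int. Math. Res. Not. (2009), 3127--3145; arXiv:0809.4054.

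\bibitem{Foschi} D. Foschi, \emph{Maximizers for the Strichartz inequality}, J. Eur. Math. Soc. \textbf{9} (2007), 739--774.

\bibitem{GNO} F. Gon\c{c}alves, G. Negro and D. Oliveira e Silva, \emph{Gaussians do not always maximize mixed-norm Strichartz inequalities for the Schr\"odinger equation}, arXiv:2609.11644.

\bibitem{GZ} F. Gon\c{c}alves and D. Zagier, \emph{Strichartz estimates with broken symmetries}, Rev. Mat. Iberoam. \textbf{38} (2022), 1709--1722.

\bibitem{HZ} D. Hundertmark and V. Zharnitsky, \emph{On sharp Strichartz inequalities in low dimensions}, Int. Math. Res. Not. (2006), Art. ID 34080.

\bibitem{KT} M. Keel and T. Tao, \emph{Endpoint Strichartz estimates}, Amer. J. Math. \textbf{120} (1998), 955--980.

\bibitem{KPV} C. E. Kenig, G. Ponce and L. Vega, \emph{Oscillatory integrals and regularity of dispersive equations}, Indiana Univ. Math. J. \textbf{40} (1991), 33--69.

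\bibitem{Strichartz} R. S. Strichartz, \emph{Restrictions of Fourier transforms to quadratic surfaces and decay of solutions of wave equations}, Duke Math. J. \textbf{44} (1977), 705--714.

\bibitem{Suzuki} S. Suzuki, \emph{A sharpened $L^8_tL^4_x$-Strichartz estimate for even initial data}, arXiv:2610.31543.

\end{thebibliography}

\end{document}
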